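\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\let\ge=\geqslant
\let\le=\leqslant
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathsf T}
\def\Sw{\mathsf S}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\trace}{trace}
\let\Re=\undefined \DeclareMathOperator{\Re}{Re}
\let\Im=\undefined \DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Positivity of Traces in Triangle Groups]{Positivity of Traces in Complex Hyperbolic Triangle Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
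Pratoussevitch's trace formula writes the trace of an element of a complex hyperbolic triangle group as a Laurent polynomial in $e^{i\al}$, where $\al$ is the angular invariant. Its coefficients are alternating sums. We give a formula without cancellation, valid for every element of infinite order and every signature that admits deformations. Up to an overall sign, the trace has non-negative coefficients in the variable $-e^{i\al}$.

We deduce that, for every signature, all traces and translation lengths are monotone on an interval of universal length ending at the $\R$-Fuchsian value $\al=\pi$. For translation lengths we obtain the interval $[5\pi/6,\pi]$ if all orders are at least~$4$, and $[\pi/2,\pi]$ if they are at least~$6$. This proves a part of Schwartz's monotonicity conjecture.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the way traces and translation lengths change when a hyperbolic triangle group is deformed in $\PU(2,1)$.

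\medskip
Our notation is that of~\cite{P05}. Three complex geodesics with unit polar vectors $c_1,c_2,c_3$ have the invariants
$$r_k=|\<c_{k-1},c_{k+1}\>|,\qquad \al=\arg\prod_{k=1}^3\<c_{k-1},c_{k+1}\>.$$
We assume for each~$k$ that either $r_k=\cos(\pi/p_k)$ with an integer $p_k\ge3$, or $r_k\ge1$, in which case we put $p_k=\infty$. Thus ideal vertices and ultra-parallel sides are allowed. We exclude the Euclidean signature $(3,3,3)$. (If some $p_k=2$ there is no deformation.) The complex reflections $\iota_k(\xi)=-\xi+2\<\xi,c_k\>c_k$ define a representation in $\SU(2,1)$ of the Coxeter group $\Ga=\Ga(p_1,p_2,p_3)$ with generators $\ga_1,\ga_2,\ga_3$. For $\ga\in\Ga$ let $\tau_\ga(\al)$ be the trace and $\ell_\ga(\al)$ the translation length of its image. We call $\ga$ {\it essential\/} if it is not conjugate into a subgroup generated by two of the~$\ga_k$. For all other elements $\tau_\ga$ and $\ell_\ga$ do not depend on~$\al$.

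\medskip
Pratoussevitch~\cite{P05}, extending work of Sandler~\cite{S95} on ideal triangle groups, proved for a word of length~$n$ that
\begin{equation}\label{old}
 \tau_\ga=(-1)^n\Big(2+\sum_w q_we^{i\al w}\Big),\qquad
 q_w=\sum_S(-2)^{|S|}r_1^{u_1(S)}r_2^{u_2(S)}r_3^{u_3(S)}.
\end{equation}
Here $S$ runs over the subwords of winding number~$w$, and $u_k(S)$ counts cyclically adjacent pairs of letters $\{k-1,k+1\}$. The terms cancel heavily, so the formula shows neither the sign of~$q_w$ nor how the trace varies with~$\al$. The expected behaviour was described by Schwartz \cite[Conjecture~5.4]{Sch02}. The {\it critical interval\/} consists of those $\al\le\pi$ for which neither $\iota_3\iota_2\iota_3\iota_1$ nor $\iota_1\iota_2\iota_3$ is elliptic, where $p_1\le p_2\le p_3$.

\begin{conj}
In a $(p_1,p_2,p_3)$-triangle group, every translation length $\ell_\ga(\al)$ decreases monotonically as $\al$ moves from~$\pi$ to the end of the critical interval.
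\end{conj}

Schwartz reports further experiments and sketches a partial result in the notes~\cite{Sch25}. We do not use that sketch and have not compared it with the results below. For ultra-parallel groups, Gongopadhyay and Pratoussevitch \cite[Lemma~13.2]{GP26b} prove monotonicity for the words which correspond to simple closed curves on a one-holed torus.

\medskip
Our main result is a positive trace formula (theorem~\ref{pos}). For every element of infinite order it expresses $(-1)^n\tau_\ga$ as the trace of a product of explicit $3\times3$ matrices whose entries are Laurent polynomials in
$$z=-e^{i\al}$$
with non-negative coefficients. This determines the signs in~\eqref{old}: we have $(-1)^wq_w\ge0$ for $w\ne0$, and $2+q_0\ge0$. In particular $|\tau_\ga(\al)|\le|\tau_\ga(\pi)|$ for all~$\al$, whether or not the group is discrete.

\medskip
We then apply positivity to the conjecture. There is an absolute constant $\theta_0>0$ such that, for every triple $(p_1,p_2,p_3)$ and every essential~$\ga$, both $|\tau_\ga|$ and $\ell_\ga$ are monotone on $[\pi-\theta_0,\pi]$ (theorem~\ref{univ}). The length $\ell_\ga$ is strictly increasing on $[5\pi/6,\pi]$ if all $p_k\ge4$, and on $[\pi/2,\pi]$ if all $p_k\ge6$ (theorem~\ref{expl}). In the last case this is more than half of the critical interval. We do not prove the conjecture on the whole critical interval.

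\medskip
Sections~\ref{tess}--\ref{paths} encode group elements by paths in the triangle tessellation. The trace formula is proved in section~\ref{formula} and illustrated in section~\ref{examples}. Section~\ref{all} treats monotonicity for arbitrary signatures. In section~\ref{sectors} we find sectors of the $z$-plane in which certain matrix coefficients have no zeros, and in section~\ref{explicit} we derive the explicit intervals from them. Section~\ref{context} places the methods in the literature and lists what remains open.

\section{Functions on the Tessellation}\label{tess}

In this section we realise the representation on a space of functions.

\medskip
Put $a_k=2r_k\ge1$. For $z\in\C^*$ let
$$a_{12}=a_3z,\quad a_{21}=a_3z^{-1},\quad a_{23}=a_{32}=a_1,\quad a_{31}=a_{13}=a_2.$$
Let $\rho_z(\ga_k)$ be the linear map of~$\C^3$ which replaces the coordinate $\xi_k$ by $-\xi_k+\sum_{j\ne k}a_{kj}\xi_j$ and keeps the other two. For $z=-e^{i\al}$ the polar vectors can be scaled so that $a_{kj}=-2\<c_j,c_k\>$, and then $\rho_z(\ga_k)$ is the matrix of $-\iota_k$ in the basis $c_1,c_2,c_3$. The relations of~$\Ga$ hold on an arc, hence for all~$z$. We write
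$$\chi_\ga(z)=\trace\rho_z(\ga),\qquad\text{so that}\qquad\tau_\ga(\al)=(-1)^n\chi_\ga(-e^{i\al})$$
for a word of length~$n$. The length $\ell_\ga$ is twice the logarithm of the spectral radius. A loxodromic $\rho_z(\ga)$ has eigenvalues $\la$, $\pm\bar\la/\la$, $1/\bar\la$ with $|\la|>1$.

\medskip
Let $\Ga$ act on the real hyperbolic plane, with a fundamental triangle $\Delta_0$ whose vertex~$v_k$ has angle $\pi/p_k$ and is opposite to the mirror of~$\ga_k$. The vertices in the orbit of~$v_k$, ideal or not, have {\it type\/}~$k$ and {\it order\/}~$p_k$. The mirrors of reflections are called {\it walls}. An element is essential if and only if it has an axis, and then no non-trivial power of it fixes a vertex. A {\it gallery\/} is a sequence of successively adjacent triangles.

For vertices $u,v$ of types $k\ne j$ we write $a_{uv}=a_{kj}$. Given $\xi\in\C^3$, let $f(gv_k)$ be the $k$-th coordinate of $\rho_z(g)^{-1}\xi$. This is a well defined function on the vertices, and for adjacent triangles $uvw$ and $u'vw$
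\begin{equation}\label{rel}
 f(u)+f(u')=a_{uv}f(v)+a_{uw}f(w).
\end{equation}
The linear map which takes the values of~$f$ on a triangle~$\Delta$ to its values on $\ga^{-1}\Delta$ is conjugate to $\rho_z(\ga)$.

\section{Corners and Steps}\label{steps}

In this section we solve~\eqref{rel} around a vertex.

\medskip
A {\it corner\/} is a triangle with ordered vertices $\kappa=(v,w_{-1},w_0)$. We continue the numbering $w_{-1},w_0,w_1,\dots$ of the neighbours around the {\it pivot\/}~$v$. The {\it step\/} of length $k\ge1$ and the {\it swap\/} are
$$\T_k\kappa=(w_k,w_{k-1},v),\qquad \Sw\kappa=(v,w_0,w_{-1}).$$
Directly from the definition,
\begin{equation}\label{merge}
 \T_1\T_k=\Sw\T_{k+1}.
\end{equation}

If $v$ has type~$j$ we put $p=p_j$ and $a=a_j$. Define $[0]=0$, $[1]=1$ and $[m+1]+[m-1]=a[m]$. For finite~$p$ we have $[m]=\sin(m\pi/p)/\sin(\pi/p)$. In all cases $[m]\ge1$ for $1\le m\le p-1$, the numbers $[m]$ increase for $0\le m\le p/2$, and
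\begin{equation}\label{cheb}
 [m][n+1]-[m+1][n]=[m-n].
\end{equation}
Let $\si_{2h-1}=[h]^2$ and $\si_{2h}=[h][h+1]$. Then $\si_{-2}=\si_{-1}=\si_0=0$ and $\si_m-\si_{m-2}=[m]$.

The {\it parameter\/} of the corner is
$$\om=\frac{a_{w_0w_1}a_{w_1v}}{a\cdot a_{w_0v}}.$$
It is a positive multiple of $z$ or of~$z^{-1}$, depending on the cyclic order of the types in~$\kappa$. Put $\om_m=1$ for even~$m$ and $\om_m=\om$ for odd~$m$. The parameter of $\Sw\kappa$ is $1/\om$, and that of $\T_k\kappa$ is a positive multiple of $\om_k/\om_{k-1}$.

The {\it coordinates\/} of a function at~$\kappa$ are
$$f=f(v),\qquad x=f(w_{-1})/a_{w_{-1}v},\qquad y=f(w_0)/a_{w_0v}.$$
For $W_m=\om_mf(w_m)/a_{w_mv}$, equation~\eqref{rel} becomes
\begin{equation}\label{rec}
 W_{m+1}+W_{m-1}=aW_m+\om_{m+1}f,\qquad W_{-1}=\om x,\quad W_0=y.
\end{equation}
By induction, for $m\ge0$,
\begin{align}
 W_m&=(\si_{m-2}\om+\si_{m-1})f+[m]\om(f-x)+[m+1]y\label{W}\\
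    &=\si_{m-2}\,\om x+\si_{m-1}(f-y)+\si_m\,\om(f-x)+\si_{m+1}y.\label{W4}
\end{align}
For $m\ge2$ the difference $V_m=W_m-\om_mf=aW_{m-1}-W_{m-2}$ is therefore
\begin{equation}\label{V}
 V_m=C_mf+[m]\om(f-x)+[m+1]y,\qquad C_m=\sum_{j=2}^{m-1}[j]\,\om_{m+1-j}.
\end{equation}
Negative coefficients appear here only for $m\ge p$. We remove them by writing
\begin{equation}\label{Vp}
\begin{aligned}
 V_p&=(C_p-1)f+(f-y),\\
 V_{p+1}&=(C_{p+1}-\om-a)f+\om x+a(f-y)\qquad(p\ge4).
\end{aligned}
\end{equation}
What has been subtracted is the term $j=p-1$ of~$C_p$, and the terms $j=p-1$ and $j=p-2$ of~$C_{p+1}$.

\medskip
Let $\mu=a_{w_kv}/\om_k$ and $B=a_{vw_k}a_{w_kv}$. Then $B\ge1$, and $B\ge2$ unless $w_{k-1}$ has order~$3$. Substituting in the definitions, we find the coordinates at $\T_k\kappa$:
\begin{equation}\label{step}
\begin{gathered}
 f'=\mu W_k,\qquad x'=\mu W_{k-1}/a,\qquad y'=\mu\,\om_kf/B,\\
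 f'-x'=\mu V_{k+1}/a,\qquad f'-y'=\mu\big(V_k+(1-1/B)\om_kf\big),
\end{gathered}
\end{equation}
where the last formula is used for $k\ge2$. A swap exchanges $x$ and~$y$.

\section{Paths}\label{paths}

A {\it path\/} is a sequence of corners, each obtained from the previous one by a step, possibly followed by a swap. It {\it represents\/}~$\ga$ if it leads from a corner $\kappa$ to $\ga^{-1}\kappa$, and we then extend it periodically. In speaking of a step, $p$ always denotes the order of the pivot at which it starts. A periodic path is {\it admissible\/} if
\begin{enumerate}[(1)]
\item each step has length $k\le p-1$, or $k=p\ge4$;
\item each step of length~$1$ is followed, without a swap, by a step with $k\le p-2$.
\end{enumerate}
A path is {\it regular\/} if $2\le k\le p-1$ for each step.

\begin{lem}\label{adm}
Every essential element is represented by an admissible path.
\end{lem}

\begin{proof}
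Suppose first that the axis of~$\ga$ is not a wall. Push it equivariantly off the vertices which it meets. We get a $\ga$-invariant gallery which crosses no wall twice. Consecutive edges crossed by the gallery have a common vertex. Cutting the gallery just before each edge at which this vertex changes, we obtain a path without swaps which represents~$\ga$. For a step of length~$k$ the gallery crosses $vw_0,\dots,vw_k$, the last edge being the first edge of the next step. Since $vw_0$ and $vw_p$ lie on one wall, $k\le p-1$. Call the steps of this path with $k=p-1$ {\it complete}.

Whenever a step of length~$1$ is followed by a step with $k\ge p-1$, merge it into the preceding step by~\eqref{merge}, in all periods at once. Swaps arise only in front of steps with $k\ge p-1\ge2$, so the merging is always possible and no step is lengthened twice. The process ends with a path satisfying~(2).

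We claim that no complete step is lengthened, which gives~(1). Otherwise let $H$ be the wall through the edge $vw_0$ of such a step. After the lengthened step and its swap we are at the corner $(w_p,v,w_{p-1})$, whose first two vertices span an edge of~$H$. The next step is either complete, or has been lengthened to $p-1$ and is followed by a swap. In the second case we again reach a corner whose first two vertices span an edge of~$H$. By periodicity we arrive in this way at a complete step. Its edge $vw_{p-1}$ lies on~$H$, so the gallery crosses $H$ twice, a contradiction.

Now let the axis be a wall, with consecutive vertices $u_j$, $j\in\mathbb Z$. All have finite order. A wall through a vertex of order~$3$ contains vertices of all three types, so some $u_j$ has order at least~$4$. The step $\T_{p-1}$ takes $(u_j,u_{j-1},w)$ to $(u_{j+1},w',u_j)$ with $w,w'$ on the same side of the wall. The step $\T_p$ takes $(u_j,w,u_{j-1})$ to $(u_{j+1},w',u_j)$ with $w,w'$ on opposite sides. If $\ga$ preserves the sides we use $\T_{p-1}\Sw$ at every vertex. If it exchanges them we replace this by $\T_p$ once in each period, at a vertex of order at least~$4$.
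\end{proof}

\begin{lem}\label{reg}
If $\ga$ is essential, then $\ga^m$ is represented by a regular path for some $m\ne0$.
\end{lem}

\begin{proof}
We use the gate property of Coxeter complexes~\cite{AB08}. Among the triangles at a vertex~$u$ there is a unique one, $\Delta(u)$, nearest to $\Delta_0$ in gallery distance, and every triangle at~$u$ is reached from $\Delta_0$ by a minimal gallery through $\Delta(u)$.

Let $\Delta(u)=uvw\ne\Delta_0$. Of its three walls only the one through $vw$ separates it from~$\Delta_0$. Hence $\Delta(u)$ is reached from $\Delta(v)$ by a step around~$v$ with $1\le k\le p-1$ and new pivot~$u$. The same holds for~$w$. If $k=1$ in both cases, then $\Delta(v)=\Delta(w)$ is separated from $\Delta_0$ by none of its walls, so it equals~$\Delta_0$. By induction, $\Delta(u)$ is reached from $\Delta_0$, or from an adjacent triangle, by a regular path which runs along a minimal gallery.

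Take $u=\ga^{-j}v_1$. The gallery extends to a minimal gallery from $\Delta_0$ to $\ga^{-j}\Delta_0$. The group $\Ga$ is word hyperbolic, so these galleries stay within bounded gallery distance of $\<\ga\>\Delta_0$, by stability of quasi-geodesics~\cite{BH99}. They therefore meet only a finite number~$K$ of $\<\ga\>$-orbits of triangles. Distinct triangles at one vertex lie in distinct orbits, so every step has length at most~$K$. Thus the number of steps tends to infinity with~$j$, and eventually two corners of the path differ by a non-trivial power of~$\ga$.
\end{proof}

\section{Positive Trace Formula}\label{formula}

At the start of a step of length~$k$ we use the following basis of linear forms:
\begin{equation}\label{bases}
\begin{cases}
 (f,\ y,\ f-x)&\text{if }k\le p-2,\\
 (f-y,\ y,\ f-x)&\text{if }k=p-1,\\
 (f-y,\ x,\ f-x)&\text{if }k=p.
\end{cases}
\end{equation}
For a periodic path let $M_j(z)$ be the matrix which expresses the basis of step $j+1$ in the basis of step~$j$. It is given explicitly by \eqref{W}--\eqref{step}.

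\begin{thm}\label{pos}
Let $\ga$ be essential, and choose an admissible path with $N$ steps which represents it. Then
$$\chi_\ga(z)=\trace\big(M_N(z)\cdots M_1(z)\big),$$
and all entries of all $M_j$ are Laurent polynomials in~$z$ with non-negative coefficients. Consequently $\chi_\ga$ has non-negative coefficients for every $\ga$ of infinite order. Equivalently, in~\eqref{old},
$$(-1)^wq_w\ge0\quad(w\ne0),\qquad 2+q_0\ge0.$$
\end{thm}

\begin{proof}
The product takes the coordinates at $\kappa$ to those at $\ga^{-1}\kappa$, so it is conjugate to $\rho_z(\ga)$.

Consider one step. Call a linear form {\it positive\/} if its coefficients in the basis~\eqref{bases} are Laurent polynomials with non-negative coefficients. In each case $f$ is positive. We claim that $W_{k-1}$, $W_k$ and $V_{k+1}$ are positive, and that $V_k$ is positive if $k\ge2$. For $k\le p-2$ this is \eqref{W} and~\eqref{V}. For $k=p-1$ we use the first line of~\eqref{Vp} as well. For $k=p$ the form $y$ does not occur in $W_{p-1}$, since $[p]=0$, while $V_p$, $V_{p+1}$ and $W_p=V_p+\om_pf$ are positive by~\eqref{Vp}.

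If $k\ge2$, then \eqref{step} shows that all of $f'$, $x'$, $y'$, $f'-x'$, $f'-y'$ are positive. These include the next basis, with or without a swap. If $k=1$, then the next basis is $(f',y',f'-x')$ by admissibility, and these three forms are positive.

Finally, an inessential element of infinite order is conjugate to $(\ga_{k-1}\ga_{k+1})^m$ with $r_k=\cosh d\ge1$. Its trace is the positive constant $1+2\cosh2md$.
\end{proof}

\begin{cor}\label{dom}
For all $\ga$ and all~$\al$ we have $|\tau_\ga(\al)|\le|\tau_\ga(\pi)|$ and $\ell_\ga(\al)\le\ell_\ga(\pi)$.
\end{cor}

\begin{proof}
Apply the triangle inequality to $\chi_\ga$. The spectral radius of $\rho_z(\ga)$ is $\limsup|\chi_{\ga^j}(z)|^{1/j}$.
\end{proof}

For finite $p_k$, the representations $\rho_z$ with $z>0$ are the holonomies of the convex projective structures on the triangle orbifold, see~\cite{N}.

\begin{cor}\label{hilb}
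For $z>0$ the Hilbert length of every $\rho_z(\ga)$ is an even convex function of $\log z$. Hence the Hilbert entropy is non-increasing in $|\log z|$.
\end{cor}

\begin{proof}
We may assume that $\ga$ is essential. Each $\log\chi_{\ga^j}$ is convex in $\log z$, and hence so is the logarithm $u(z)$ of the spectral radius of $\rho_z(\ga)$. The identity $\chi_{\ga^{-j}}(z)=\chi_{\ga^j}(1/z)$ holds on an arc of the unit circle, hence everywhere. So the Hilbert length is $\frac12(u(z)+u(1/z))$.
\end{proof}

We also need certain matrix coefficients. The {\it polynomial\/} $P(z)$ of a regular path is the final value of~$f$ when the initial coordinates are $(f,x,y)=(1,0,0)$. By the proof of theorem~\ref{pos}, each step of a regular path transforms the four forms
\begin{equation}\label{four}
 x,\quad f-x,\quad y,\quad f-y
\end{equation}
by a matrix of Laurent polynomials with non-negative coefficients and exponents in $[-3,3]$. Thus $P$ has non-negative coefficients. Moreover
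\begin{equation}\label{prod}
 P=\prod_{\text{steps}}a_{w_kv}E_k,\qquad E_k=\frac{W_k}{\om_kf}=1+\frac{V_k}{\om_kf}.
\end{equation}

\section{Examples}\label{examples}

If two consecutive steps both satisfy $k\le p-2$ and there is no swap between them, the matrix of the first is
$$
 \mu\begin{pmatrix}
 \si_{k-2}\om+\si_{k-1}&[k+1]&[k]\om\\
 \om_k/B&0&0\\
 C_{k+1}/a&[k+2]/a&[k+1]\om/a
 \end{pmatrix}.
$$
Let $a_1=a_2=a_3=a\ge\sqrt2$. The word $\ga_1\ga_2\ga_3$ consists of three steps of length~$1$, and its trace is
$$
 a^3z^{-2}\trace\begin{pmatrix}0&a&z\\ z/a^2&0&0\\0&(a^2-1)/a&z\end{pmatrix}^{3}=a^3z+3(a^2-1).
$$
The word $\ga_3\ga_2\ga_3\ga_1$ consists of two steps of length~$2$, with matrices
$$
 \mu\begin{pmatrix}1&a^2-1&a\om\\1/a^2&0&0\\1&a^2-2&(a^2-1)\om/a\end{pmatrix},\qquad\om=z^{\pm1}.
$$
The two factors $\mu$ have product~$a^2$, and the trace is $a^4+a^2-1+a^3(z+z^{-1})$. Both values agree with those in~\cite{P05}.

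\section{Applications: Monotonicity for All Signatures}\label{all}

\begin{thm}\label{univ}
For each $R\ge1$ there is $\theta_0>0$ with the following property. If $r_1,r_2,r_3\le R$ and $\ga$ is essential, then on $[\pi-\theta_0,\pi]$ the function $\ell_\ga$ is strictly increasing and $|\tau_\ga|$ is non-decreasing. In particular, one constant serves for all $(p_1,p_2,p_3)$-triangle groups.
\end{thm}

All paths in this section are regular. Positive constants $c,C$ may depend on~$R$, but not on the signature or the path. For $z>0$ each step, followed by the normalisation $f=1$, maps the square $Q=\{f=1,\ 0\le x,y\le1\}$ into itself. Since $\si_{m+1}\le a\si_m$ for $1\le m\le p-1$, formula~\eqref{W} gives
\begin{equation}\label{size}
 \si_{k-2}\om+\si_{k-1}\le W_k\le C(1+\om)\si_{k-1}\quad\text{on }Q.
\end{equation}

\begin{lem}\label{bal}
Let $z$ lie in a compact interval $I\subset(0,\infty)$. After at least four steps the normalised coordinates satisfy $1-x,1-y\ge c$. After five steps each form~$g$ in~\eqref{four}, as a linear form in the initial coordinates, satisfies $\min_Qg\ge c\max_Qg>0$. Here $c$ depends only on $R$ and~$I$.
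\end{lem}

\begin{proof}
Call a normalised coordinate {\it safe\/} if the rules below bound it away from~$1$. We attach $x$ to the edge $vw_{-1}$ and $y$ to the edge $vw_0$. By \eqref{V}, \eqref{Vp} and $\si_{k-1}\le[1]+\dots+[k-1]$, we have $V_{k+1}\ge c\si_{k-1}$ if $p\ge4$, and $V_k\ge c\si_{k-1}$ if $k\ge3$. Also $V_2=a\om(1-x)+(a^2-1)y$, and $V_3=1-y$ if $p=3$. With \eqref{step} and~\eqref{size} this gives three rules.
\begin{enumerate}[(i)]
\item After any step, a coordinate is safe if the vertex opposite to its edge has order at least~$4$.
\item $x'$ is safe if $y$ is safe.
\item $y'$ is safe if $k\ge3$, or if $x$ is safe, or if $p\ge4$ and $y\ge c$.
\end{enumerate}
Suppose that a coordinate is unsafe after four steps. By (ii) and~(iii) it descends from an unsafe coordinate at the start of each of the steps $2,3,4$. If that coordinate is~$y$, then $w_{-1}$ and~$v$ have order~$3$ by~(i). So $k=2$, and the step leads from order~$3$ to order at least~$4$. If it is~$x$, then $k=2$ by~(iii), and $w_0$ and $w_1$ have order~$3$ by~(i). So the step leads from order at least~$4$ to order~$3$. The two cases must alternate, and the case~$y$ is somewhere followed by the case~$x$. Between these two steps there is no swap, so the second starts with $y=1/(BW_2)\ge c$ and has $p\ge4$. This contradicts~(iii).

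Both coordinates remain safe from then on. After the fifth step we also have $x'\ge c$, because $W_{k-1}\ge\si_{k-2}$ for $k\ge3$ and $W_1\ge\om(1-x)$. So three of the four forms are comparable to the last value of~$f$, and the fourth is a multiple of the previous value of~$f$. By~\eqref{size} these values vary over~$Q$ by a bounded factor.
\end{proof}

\begin{lem}\label{nbhd}
There is a neighbourhood of $(0,\infty)$ in~$\C$, depending only on~$R$, in which the polynomials of paths with $5,10,15,\dots$ steps have no zeros.
\end{lem}

\begin{proof}
Let $z=te^{i\theta}$ with $t\in I$. Suppose that $f\ne0$ and that the values $e_1,\dots,e_4$ of~\eqref{four} satisfy $\Re(e_j\bar e_l)\ge0$ for all $j,l$. This holds initially, and we show that five steps preserve it when $|\theta|$ is small.

We have $|e_j|\le|f|$ and $\Re(e_j\bar f)\ge0$. At the parameter~$t$, each new form can be written as $g=(\min_Qg)f+\sum b_je_j$ with $b_j\ge0$ and $\sum b_j=\max_Qg-\min_Qg$. By lemma~\ref{bal}, the values of any two new forms are non-zero and satisfy $\Re(g\bar g')\ge c^2|g||g'|$. Now write $g=\sum g_j(z)e_j$, where the $g_j$ have non-negative coefficients and exponents in $[-15,15]$. Replacing $t$ by~$z$ changes $g$ by at most $15|\theta|\sum g_j(t)|e_j|\le15\sqrt2\,|\theta||g|$. If $|\theta|$ is small in terms of~$c$, the new values remain non-zero and make acute angles with each other.
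\end{proof}

\begin{lem}\label{grow}
The polynomial of a path with $N=5,10,15,\dots$ steps satisfies $P(1)\ge e^{cN}$, and $P(t)P(1/t)\ge c^Nt^{N/5}P(1)^2$ for $t\ge1$.
\end{lem}

\begin{proof}
We use~\eqref{prod}. At $z=1$ all factors are at least~$1$, and from the fifth step on $E_k\ge1+c$ by lemma~\ref{bal}. This proves the first claim.

By~\eqref{size}, every step has $E_k(t^{\pm1})\ge cE_k(1)$. It therefore suffices to find, among any four consecutive steps, one for which $E_k(t)$ or $E_k(1/t)$ is at least $ctE_k(1)$. Any step with $k\ge3$ will do, by~\eqref{size}. So let all four have $k=2$.

After such a step $x'\le1/a^2$, since $W_2-aW_1=1-y$, and $y'\le1/B$. So a coordinate is at most $1/2$ if the vertex opposite to its edge has order at least~$4$. If one of the steps $2,3,4$ ends at a vertex of order at least~$4$, then it starts with $x\le1/2$, and $E_2\ge\om/2$ as required. Otherwise steps $3$ and~$4$ join vertices of order~$3$. Then step~$3$ starts with $y\le1/2$, ends with $1-x'\ge1/(2+2\om)$, and is not followed by a swap. The parameter of step~$4$ is at least $c/\om$, so its factor is at least $c/(\om+\om^2)$. This is at least $ct$ at one of the points~$t^{\pm1}$.
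\end{proof}

\begin{proof}[Proof of theorem~\ref{univ}]
For a path with $N=5,10,15,\dots$ steps put
$$\Lambda(s)=\frac1N\log\frac{P(e^s)}{P(1)},\qquad L(s)=\Lambda(s)+\Lambda(-s).$$
By lemma~\ref{nbhd} these functions are holomorphic on a fixed simply connected symmetric neighbourhood of~$\R$. Positivity gives $\Re\Lambda(s)\le\Lambda(\Re s)\le3|\Re s|$, and $\Lambda(0)=0$. So the functions~$\Lambda$ form a normal family. Let $\mathcal F$ be its closure. For each member of~$\mathcal F$ we have $L(s)\ge s/5-C$ for $s\ge0$, by lemma~\ref{grow}. Hence $L(s)=bs^d+\cdots$ with $b\ne0$ real and $d\ge2$ even.

The inequality $\Re L(s)\le L(\Re s)$ implies $b\cos d\varphi\le b\cos^d\varphi$ for all~$\varphi$. Taking $\varphi=\pi/d$ we get $b>0$, and taking $\varphi=2\pi/d$ we get $d=2$. By compactness $L''(0)\ge c$ on~$\mathcal F$. Thus there is $\theta_0\in(0,\pi/2)$ such that
\begin{equation}\label{der}
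 \frac{d}{d\theta}L(i\theta)\le-c\theta\qquad(0\le\theta\le\theta_0)
\end{equation}
for all members of~$\mathcal F$.

Let $\ga$ be essential. By lemma~\ref{reg}, after replacing $\ga$ by $\ga^{-1}$ if necessary, some $\ga^m$ with $m>0$ is represented by a regular path with $N$ steps, where $5$ divides~$N$. Put $\nu=N/m$, and let $P_j$ be the polynomial of $j$ periods. It is a matrix coefficient of $\rho_z(\ga)^{mj}$. As $|\Lambda(s)|\le C|s|$ near~$0$, lemma~\ref{grow} lets us shrink~$\theta_0$, independently of~$\ga$, so that $|P_j(e^{i\theta})|$ grows exponentially in~$j$ for $|\theta|\le\theta_0$. Hence $\ga$ is loxodromic on this arc. If $\la$ is its largest eigenvalue, then $P_j\la^{-mj}$ converges uniformly on the arc to a function without zeros. Passing to a subsequence we find $\Lambda\in\mathcal F$ such that this eigenvalue at $z=e^s$, $s=i\theta$, is
$$\la(s)=\la(0)e^{\nu\Lambda(s)},\qquad\text{with }\la(0)\text{ real and }|\la(0)|\ge e^{c\nu}.$$
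So $\ell_\ga(\pi-\theta)=\ell_\ga(\pi)+\nu L(i\theta)$, and \eqref{der} proves the statement about lengths.

By analytic continuation $\chi_\ga(e^s)=\la(s)\pm\la(-s)/\la(s)+1/\la(-s)$. If $\nu$ is large, then on a fixed disc about~$0$
$$\log\big(\chi_\ga(e^s)\chi_\ga(e^{-s})\big)=2\log|\la(0)|+\nu L(s)+O(e^{-c\nu}).$$
The error term is even and holomorphic, so its derivative is $O(e^{-c\nu}|s|)$ on a smaller disc. After shrinking $\theta_0$ again, \eqref{der} shows that $|\chi_\ga(e^{i\theta})|$ decreases on $[0,\theta_0]$ whenever $\nu$ exceeds some constant~$\nu_0$. If $\nu\le\nu_0$, the eigenvalues of $\rho_z(\ga)$ are $O(|z|^{3\nu}+|z|^{-3\nu})$, so the exponents of $\chi_\ga$ lie in $[-3\nu_0,3\nu_0]$. By theorem~\ref{pos}, $|\chi_\ga(e^{i\theta})|^2$ is then a non-negative combination of the functions $\cos w\theta$ with $0\le w\le6\nu_0$. It remains to require $\theta_0\le\pi/(6\nu_0)$.
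\end{proof}

\section{Zero-Free Sectors}\label{sectors}

In this section we make lemma~\ref{nbhd} explicit in two cases. In each of them we fix an angle~$\Theta$, an auxiliary angle~$\de$ and a set $D\subset\C$:
\begin{enumerate}[(a)]
\item all $p_k\ge6$, \ $\Theta=\pi/2$, \ $\de=\pi/4$, \ $D=\{|t|\le1/\sqrt2\}$;
\item all $p_k\ge4$, \ $\Theta=\de=\pi/6$, \ $D=\{t\ne1:|\arg(1-t)|\le\pi/6\}$.
\end{enumerate}

\begin{prop}\label{sector}
If $|\arg z|\le\Theta$, the polynomial of a regular path with $N$ steps satisfies $|P(z)|\ge\prod|a_{w_kv}|/\sqrt2^{\,N}>0$. If also $|z|=1$, then $|P(z)|\ge(3/2)^{N/2}$.
\end{prop}

Fix such a~$z$. Let $\Sigma=\Sigma(\om)$ be the closed sector between the rays through $1$ and~$\om$, widened by~$\de$ on both sides. It is a convex cone. Division by~$\om$ maps $\Sigma(\om)$ onto $\Sigma(1/\om)$, and so does inversion, apart from the point~$0$. In both cases $|\arg(1-t)|\le\de$ on~$D$. Also
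\begin{equation}\label{dist}
 |E|\ge1/\sqrt2\ \text{ in case (a)},\qquad|E|\ge1\ \text{ in case (b)},\qquad\text{for }E\in1+\Sigma.
\end{equation}
In case~(b) the opening of $\Sigma$ is at most $\pi/2$. If $e_j\in\Sigma$ are not all zero and $0<b\le b_j\le3b$, then $|\sum(b_j-2b)e_j|\le b\,|\sum e_j|$, since all $\Re(e_j\bar e_l)\ge0$. Hence, in case~(b),
\begin{equation}\label{birk}
 1-\lambda\,\frac{\sum b_je_j}{\sum e_j}\in D\qquad\text{for every }\lambda>0.
\end{equation}
In both cases we conclude that
\begin{equation}\label{lens}
 1/(a_j^2E)\in D\qquad\text{for }E\in1+\Sigma(\om^{\pm1}),\quad j=1,2,3.
\end{equation}
In case~(a) this follows from~\eqref{dist} and $a_j^2\ge3$. In case~(b) apply~\eqref{birk} to the vectors $1$, $E-1$ and the weights $1-a_j^{-2}$,~$1$.

\medskip
Call the coordinates at a corner {\it good\/} if $f\ne0$ and, after normalising $f=1$,
\begin{enumerate}[(G1)]
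\item $y\in\Sigma(\om)$ and $x\in\Sigma(1/\om)$;
\item $x,y\in D$;
\item $y=0$ or $W_1/(ay)\in1+\Sigma(\om)$.
\end{enumerate}
For good coordinates the four vectors $\om x$, $1-y$, $\om(1-x)$, $y$ lie in~$\Sigma$. Write $\Sigma_m=\Sigma(\om_m/\om_{m-1})$, which is the sector of the corner $\T_m\kappa$. By \eqref{W4}--\eqref{Vp},
\begin{equation}\label{E}
 W_m\in\Sigma\setminus\{0\}\quad(1\le m\le p),\qquad E_m\in1+\Sigma_{m-1}\quad(2\le m\le p),
\end{equation}
where $W_1\ne0$ by (G2) and~(G3). The statement $E_2\in1+\Sigma$ uses only $x\in D$ and $y\in\Sigma$, since $V_2=a\om(1-x)+(a^2-1)y$.

\begin{lem}\label{key}
For good coordinates, $x_k:=W_{k-1}/(aW_k)$ lies in~$D$ for $1\le k\le p-1$.
\end{lem}

\begin{proof}
For $k=1$ use (G3) and~\eqref{lens}. Let $k\ge2$. After complex conjugation we may assume that $\psi=\arg\om\in[0,\Theta]$. Put $h=\lfloor k/2\rfloor$.

\medskip
{\it Case}~(a). Write $\hat u=(1-i)u$. Then $\Re\hat u\ge0$ on~$\Sigma$, $\Re\hat\om\ge|\om|$, and $|\hat x|,|\hat y|\le1$.

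Let $k=2$. With $s=W_1/a=y+\om(1-x)/a$ we have $x_2=s/(a^2s+1-y)$. Write $\hat s=S_1+iS_2$ and $\hat y=Y_1+iY_2$, so that $0\le Y_1\le S_1$. We must show that
$$(a^2S_1+1-Y_1)^2+(a^2S_2-1-Y_2)^2\ge2S_1^2+2S_2^2.$$
As $a^2\ge3$, the first square is at least $1+2S_1^2$. So it suffices to prove $1+(a^2S_2-1-Y_2)^2\ge2S_2^2$. This is clear for $S_2\le0$ and for $0\le S_2\le1/\sqrt2$. If $S_2>1/\sqrt2$, then $Y_2\le S_2$. Indeed, otherwise $\arg\hat y>\pi/4$, and (G3) together with $\Re(\hat s-\hat y)\ge0$ gives $\Im(\hat s-\hat y)\ge0$, a contradiction. Now
$$1+(a^2S_2-1-Y_2)^2\ge1+(2S_2-1)^2=2S_2^2+2(S_2-1)^2.$$

Let $k\ge3$, and put $\la=[h]/[h+1]$ and $\varepsilon=1/(a[h][h+1])$. If $2h+2\le p$, then $[h]\le[h+2]$, that is, $\la/a\le1/2$. If moreover $h\ge2$, then $\varepsilon\le1/(a[2][3])\le1/6$. By~\eqref{W},
$$K:=\Re\hat W_k\ge\si_{k-2}|\om|+\si_{k-1}.$$
For $k=2h+1$, formulas \eqref{cheb} and~\eqref{W4} give $W_{k-1}-\la W_k=y-\la\om x$. Hence $|\hat W_{k-1}-\la\hat W_k|\le1+\la|\om|\le a\varepsilon K$, and $|x_k|\le\la/a+\varepsilon$. This bound is $2/a^2\le2/3$ for $h=1$, and at most $1/2+1/6$ for $h\ge2$.

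For $k=2h\ge4$ the same formulas give
$$W_{k-1}=\la W_k-X/[h+1],\qquad X=[h-1]\om x+[h](1-y)\in\Sigma.$$
Here $|\Im\hat X|\le[h-1]|\om|+2[h]\le2K/[h]$. Therefore
$$0\le\Re\hat W_{k-1}\le\la K,\qquad|\Im\hat W_{k-1}|\le2a\varepsilon K+\la|\Im\hat W_k|.$$
Taking the operator norm of $\left(\begin{smallmatrix}\la&0\\2a\varepsilon&\la\end{smallmatrix}\right)$ we obtain $|x_k|\le\varepsilon+\sqrt{\la^2/a^2+\varepsilon^2}$. If $2h+2\le p$, this is at most $(1+\sqrt{10})/6<0.7$. Otherwise $p=2h+1\ge7$. Then $\la=1$, $a>9/5$ and $[h][h+1]\ge[3]^2>5$, so the bound is at most $(1+\sqrt{26})/9<0.7$.

\medskip
{\it Case}~(b). By~\eqref{W4}, $W_k$ is a sum of four vectors in~$\Sigma$, with coefficients $\si_m$, $k-2\le m\le k+1$. We get $aW_k-W_{k-1}$ by multiplying them by the weights $b_j=[j+2]/[j+1]$, where $j=\lfloor m/2\rfloor$. The weights decrease with~$j$. By~\eqref{cheb} the ratio of the extreme ones is
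$$1+\frac1{[h][h+2]}\quad(k=2h),\qquad1+\frac a{[h][h+3]}\quad(k=2h+1).$$
This is at most~$3$ unless $(p,k)=(4,3)$, because all the brackets are at least~$1$, and $[h+3]\ge a$ if $a\ge2$. So \eqref{birk} applies.

For $(p,k)=(4,3)$ put $\zeta=\sqrt2\,\om$. Then $1-x_3=(\zeta+1-y)/(\zeta(2-x)+2)$, which is a positive multiple of
$$|\zeta|^2(2-\bar x)+2(1-y)+|\zeta|\big(2e^{i\psi}+e^{-i\psi}g\big),\qquad g=(1-y)(2-\bar x).$$
The first two terms have argument in $[-\pi/6,\pi/6]$. The triangle $0,1,y$ has angles at most $\pi/3$ at~$0$ and $\pi/6$ at~$1$, so $|1-y|\le1$. Likewise $|1-x|\le1$. Hence $|g|\le2$ and $|\arg g|\le\pi/3$. The argument of the last term therefore lies between the direction~$\psi$ of its longer summand and the bisecting direction $\frac12\arg g$. Both belong to $[-\pi/6,\pi/6]$, so $x_3\in D$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{sector}]
The coordinates $(1,0,0)$ are good. We show that if the coordinates at $\kappa$ are good and $2\le k\le p-1$, then so are those at $\T_k\kappa$ and at $\Sw\T_k\kappa$.

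The normalised coordinates at $\T_m\kappa$ are $x_m$ and $y_m=\om_m/(BW_m)=1/(BE_m)$. By \eqref{E} and~\eqref{lens} we have $y_m\in\Sigma_m$ for $m\ge1$, and $y_k\in D$. By lemma~\ref{key} we have $x_{k-1},x_k\in D$. By~\eqref{rec},
$$\frac1{ax_k}=a(1-x_{k-1})+\frac{\om_k}{W_{k-1}}\in\Sigma_k.$$
This proves (G1) and~(G2), and these conditions are invariant under a swap.

The quotient in (G3) equals $f(w_1)/(a_{w_1w_0}f(w_0))$. At $\T_k\kappa$ it is therefore $E_{k+1}$, which lies in $1+\Sigma_k$ by~\eqref{E}. At $\Sw\T_k\kappa$ it is the number $E_2$ of the corner $\T_{k-1}\kappa$. This lies in $1+\Sigma_{k-1}$, because $x_{k-1}\in D$ and $y_{k-1}\in\Sigma_{k-1}$. As $\Sigma_{k-1}$ is the sector of $\Sw\T_k\kappa$, condition (G3) holds at both corners.

The estimates now follow from \eqref{prod}, \eqref{E} and~\eqref{dist}. For $|z|=1$ we use $|a_{w_kv}|\ge\sqrt3$ in case~(a) and $|a_{w_kv}|\ge\sqrt2$ in case~(b).
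\end{proof}

\section{Applications: Explicit Intervals of Monotonicity}\label{explicit}

Positivity turns a zero-free sector into monotonicity on the whole of its arc.

\begin{lem}\label{refl}
Let $P$ be a Laurent polynomial with non-negative coefficients and without zeros in $\{z\ne0:|\arg z|\le\Theta\}$, where $\Theta<\pi$. Then $|P(e^{i\theta})|$ is non-increasing on $[0,\Theta]$.
\end{lem}

\begin{proof}
Let $0\le\theta_1<\theta_2\le\Theta$ and $\varphi=(\theta_1+\theta_2)/2$. The rational function $P(e^{-2i\varphi}z)/P(z)$ is holomorphic on the sector $0\le\arg z\le\varphi$, including $0$ and~$\infty$. Its modulus is at most~$1$ on the positive axis, by positivity. Its modulus equals~$1$ on the ray $\arg z=\varphi$, where $e^{-2i\varphi}z=\bar z$. The maximum principle at $z=e^{i\theta_1}$ gives $|P(e^{-i\theta_2})|\le|P(e^{i\theta_1})|$.
\end{proof}

\begin{thm}\label{expl}
Let $\ga$ be essential. It is loxodromic, and $\ell_\ga(\al)$ is strictly increasing,
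\begin{enumerate}[\rm(a)]
\item for $\pi/2\le\al\le\pi$, if all $p_k\ge6$;
\item for $5\pi/6\le\al\le\pi$, if all $p_k\ge4$.
\end{enumerate}
Ideal vertices and ultra-parallel sides at any distance are allowed.
\end{thm}

\begin{proof}
The triangle exists when $2r_1r_2r_3\cos\al<r_1^2+r_2^2+r_3^2-1$, see~\cite{P05}, so it exists on these intervals. As before, let a regular path represent $\ga^m$ with $m>0$, and let $P_j$ be the polynomial of $j$ periods. By proposition~\ref{sector} the matrix coefficients $P_j(e^{i\theta})$ grow exponentially for $|\theta|\le\Theta$. Hence $\ga$ is loxodromic. Since only one of its eigenvalues has modulus greater than~$1$,
$$\ell_\ga(\pi-\theta)=\lim_{j\to\infty}\frac2{mj}\log|P_j(e^{i\theta})|.$$
By lemma~\ref{refl} this is non-increasing on $[0,\Theta]$. It is real analytic, because the largest eigenvalue is simple, and it is not constant, by theorem~\ref{univ}. So it is strictly decreasing in~$\theta$.
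\end{proof}

\section{Related Work and Remaining Cases}\label{context}

We close by recording where the ideas come from and how far the results reach.

\begin{enumerate}[(1)]
\item Positivity.

\noindent
For punctured surfaces, traces are positive Laurent polynomials in the coordinates of Fock and Goncharov~\cite{FG06}. This underlies theorem~\ref{pos} for even words in the ideal case $r_1=r_2=r_3=1$. Positivity of this kind is used to dominate length spectra by Barman and Gupta~\cite{BGu} and, in $\PU(2,1)$, by Barman and Gongopadhyay~\cite{BGo}. For convexity of lengths see Gupta~\cite{Gu}. Corollaries \ref{dom} and~\ref{hilb} follow the same pattern. The new point in theorem~\ref{pos} is the treatment of vertices of finite order, where the triangles are not ideal.

\medskip
\item Domination and entropy.

\noindent
Deroin and Tholozan~\cite{DT} dominate representations of closed surface groups by Fuchsian ones using harmonic maps, and we do not claim the inequality for lengths in corollary~\ref{dom} as new. Nie~\cite{N} proved that the entropy in corollary~\ref{hilb} tends to zero as $|\log z|\to\infty$.

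\medskip
\item Zeros.

\noindent
Lemma~\ref{nbhd} and section~\ref{sectors} are in the spirit of the complex cones of Rugh and Dubois, see~\cite{D09}. The reflection argument in lemma~\ref{refl}, and the use of $|P(z)|\le P(|z|)$ to control the first Taylor coefficient of~$L$, are known tools for polynomials with positive coefficients; compare Michelen and Sahasrabudhe~\cite{MS}.

\medskip
\item The rest of the critical interval.

\noindent
The critical interval is known to consist of discrete embeddings in several families, for instance $(3,3,n)$ by~\cite{PWX} and $(n,\infty,\infty)$ by~\cite{GP26a}. Our proofs do not use these results, and do not reach the end of the interval. For $(4,4,4)$ the end is at $\cos\al=2^{-3/2}$, and for $(\infty,\infty,\infty)$ at $\cos\al=61/64$. When some $p_k=3$ we have only the constant of theorem~\ref{univ}, which we have not computed. By lemma~\ref{refl}, any enlargement of the sector in proposition~\ref{sector} would enlarge the interval of monotonicity by the same angle.
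\end{enumerate}

\end{document}
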